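\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{result}{Result}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\I}{\mathcal{I}}

\title{A Short Proof of Strong Efficiency for Multiple Jump Events in Regularly Varying Random Walks and Compound Poisson Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Blanchet, Rhee and Zwart that their mixture importance sampler has bounded relative error for rare events caused by several big jumps. The original proof rests on a sample path large deviations theorem and on a geometric analysis in Skorokhod space. Ours needs neither. It uses one exponential supermartingale for the small jumps and the Pareto limit of the large ones. It covers the full multidimensional statement, gives an explicit range for the threshold of the sampler, and carries over to random walks.
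\end{abstract}

\section{Introduction}

In this paper, we reprove the main theorem of Chen, Blanchet, Rhee and Zwart \cite{CBRZ} by an elementary argument. Let $X$ be a vector of independent compensated compound Poisson processes with regularly varying jumps, and put $\bar X_n(t)=X(nt)/n$. The task is to estimate $\P(\bar X_n\in A)$ for a set of paths $A$ that may require several big jumps. The sampler of \cite{CBRZ} draws from the nominal law with probability $w$. Otherwise it conditions on a set $B^\gamma$ of paths having enough jumps above a threshold $\gamma$. The theorem says that, for a suitable $\gamma$, the relative error stays bounded as $n\to\infty$.

To place our proof, we recall the earlier work. Efficient samplers for events caused by one big jump were built in \cite{BG,BL,DLW}, and mixing the nominal law into the proposal is the defensive sampling of Hesterberg \cite{H}. The treatment of multiple jumps in \cite{CBRZ} relies on the sample path large deviations theorem of Rhee, Blanchet and Zwart \cite{RBZ}, which in turn is built on $\mathbb M$-convergence \cite{LRR} and its extension to product spaces. That theorem is applied to three sets: $A$, $B^\gamma$ and $A\setminus B^\gamma$. For the third, one has to set up a second minimization problem over jump counts, arrange that its solution is unique, and verify a second separation condition by means of time changes \cite[Lemma 3.7]{CBRZ}. Wang and Rhee extended the sampler to L\'evy processes with infinite activity \cite{WR20,WR}, again on the basis of \cite{RBZ}; see also their tutorial \cite{WRtut}.

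Our proof splits $\bar X_n$ at the sampler's own threshold into its large jumps and a remainder. Off $B^\gamma$ the large jumps are too few to come near $A$, so the path can reach $A$ only if the remainder is large. A single bound on the remainder makes this as unlikely as we need. The same bound lets us ignore the remainder when the number of large jumps is exactly right, and this gives the lower bound on $\P(\bar X_n\in A)$.

The ingredients have precedents. The estimator and the second moment inequality \eqref{eq:second} are from \cite{CBRZ}. The splitting at $\gamma$ is used in \cite{WR20,WR}. Our bound on the remainder is a form of the Fuk--Nagaev inequality \cite{FN}. Bounds of this kind, and their use to exclude paths with too few large jumps, are steps in the proofs of the large deviations theorems of \cite{WRld} and \cite[Lemma D.4]{BLWZ}. Our point is that such a bound, which takes a few lines, makes the large deviations theorem unnecessary. We obtain the following.
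\begin{itemize}
\item We prove \cite[Theorem 3.6]{CBRZ} in full from two short lemmas. The Skorokhod metric enters only through the fact that it is at most the uniform metric.
\item The mere existence of $\gamma$ is replaced by the explicit condition \eqref{eq:gamma}, and the relative error receives an explicit asymptotic bound.
\item The same argument proves the random walk version \cite[Theorem 3.9]{CBRZ}.
\end{itemize}

Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:main} states the results. Section~\ref{sec:ruin} works out the threshold in an example. Section~\ref{sec:proofs} contains the proofs.

\section{Notations and preliminaries}\label{sec:prelim}

\subsection{Notations}

Write $\D$ for the real c\`adl\`ag functions on $[0,1]$. On $\D^d$, let $\|\cdot\|$ be the uniform norm and $d_{J_1}$ the Skorokhod $J_1$ metric, each maximized over the coordinates. Thus $d_{J_1}(\xi,\eta)\le\|\xi-\eta\|$. The interior $A^\circ$ and the closure $A^-$ refer to $d_{J_1}$. Vectors are ordered coordinatewise.

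Fix $\beta_1,\dots,\beta_d>1$. For $l\in\mathbb Z_+^d$, put $\I(l)=\sum_i(\beta_i-1)l_i$. Let $\D_l$ be the set of paths whose $i$-th coordinate is a non-decreasing step function, vanishing at $0$, with exactly $l_i$ jumps. Given times $u_{ij}$ and sizes $v_{ij}$, define
\[
h_l(u,v)=\Big(\sum_{j=1}^{l_i}v_{ij}\1_{[u_{ij},1]}\Big)_{i=1,\dots,d}.
\]
Let $\mu_\beta$ be the measure on $(0,\infty)$ with $\mu_\beta(x,\infty)=x^{-\beta}$. Form the product of Lebesgue measure on $[0,1]$ for each $u_{ij}$ and of $\mu_{\beta_i}$ for each $v_{ij}$. Its image under $h_l$, divided by $\prod_i l_i!$, is denoted by $C_l$ and is concentrated on $\D_l$. By symmetry, this is the measure $C_{l_1}\times\dots\times C_{l_d}$ of \cite{CBRZ}, where the sizes are ordered instead.

For $l^*\in\mathbb Z_+^d$, put
\[
I=\{l\in\mathbb Z_+^d: l\ne l^*,\ \I(l)\le\I(l^*)\},\qquad \D_{<l^*}=\bigcup_{l\in I}\D_l,
\]
and let $J$ be the set of minimal elements of $\mathbb Z_+^d\setminus I$.\footnote{In \cite{CBRZ}, minimality refers to inclusion of the sets $\mathbb C_l=\bigcup_i\{\xi:\xi^{(i)}\in\D_{<l_i}\}$. Since $\mathbb C_l\subseteq\mathbb C_m$ exactly when $l\le m$, the two definitions agree.} Every vector outside $I$ dominates a member of $J$. The set $J$ is finite, because $I$ is finite and each nonzero member of $J$ is a member of $I$ plus a unit vector. Finally, $l^*\in J$ because $\I$ is strictly increasing, and all other $l\in J$ have $\I(l)>\I(l^*)$.

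An unbiased estimator $Z_n$ of $\P(A_n)$ is \emph{strongly efficient} if its second moment is $\mathcal O(\P(A_n)^2)$.

\subsection{Preliminaries}

Let $X^{(1)},\dots,X^{(d)}$ be independent compensated compound Poisson processes with positive jumps. Denote by $\nu_i$ the L\'evy measure of $X^{(i)}$, that is, the arrival rate times the jump size law. As in \cite{CBRZ}, we assume that $\P(X^{(i)}(1)>x)$ is regularly varying with index $-\beta_i$. The following classical fact serves only to restate this hypothesis in terms of $\nu_i$.

\begin{result}[Consequence of Theorem 1 of \cite{EGV}]
If an infinitely divisible law $F$ on $[0,\infty)$ with L\'evy measure $\nu$ has a regularly varying tail, then $F(x,\infty)\sim\nu(x,\infty)$ as $x\to\infty$.
\end{result}

A shift does not affect a regularly varying tail, so $\nu_i(x,\infty)$ is regularly varying with index $-\beta_i$. In particular, $\nu_i(x,\infty)=x^{-\beta_i+o(1)}$, and $\int x^p\,\nu_i(dx)<\infty$ for $0<p<\beta_i$. We also use the maximal inequality of Ville and Doob.

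\begin{result}\label{res:max}
If $M$ is a non-negative c\`adl\`ag supermartingale with $M(0)=1$, then $\P(\sup_t M(t)\ge x)\le 1/x$ for all $x>0$.
\end{result}

\section{Main results}\label{sec:main}

Put $\bar X_n=\{X(nt)/n\}_{t\in[0,1]}$ and $A_n=\{\bar X_n\in A\}$. The hypothesis on $A$ is Assumption 2 of \cite{CBRZ}, with a name given to the separation distance.

\begin{assumption}\label{ass}
The set $A$ is Borel, and $l^*$ is the unique minimizer of $\I(l)$ subject to $A\cap\D_l\ne\emptyset$. There is an $r>0$ such that $d_{J_1}(\xi,\eta)\ge r$ for all $\xi\in A$ and $\eta\in\D_{<l^*}$. Moreover, $C_{l^*}(A^\circ)>0$.
\end{assumption}

\subsection{The one-dimensional case}

We first recall the sampler for $d=1$, where $I=\{0,\dots,l^*-1\}$ and $J=\{l^*\}$. Let $B_n^\gamma$ be the event that $\bar X_n$ has at least $l^*$ jumps larger than $\gamma$. For $w\in(0,1)$, the sampling law and the estimator are
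\begin{equation}\label{eq:Z}
\Q=w\,\P+(1-w)\,\P(\,\cdot\mid B_n^\gamma),\qquad
Z_n=\frac{\1_{A_n}}{w+(1-w)\1_{B_n^\gamma}/\P(B_n^\gamma)}.
\end{equation}
The denominator is $d\Q/d\P$ and is positive, so $Z_n$ is unbiased under $\Q$. Its strong efficiency \cite[Theorem 3.2]{CBRZ} is the case $d=1$ of Theorem~\ref{thm:main} below.

\subsection{Extension to general $d$}

In higher dimensions, only the event $B_n^\gamma$ changes.

\begin{defn}[\cite{CBRZ}]\label{def:B}
For $\gamma\in(0,\infty)^d$, let $N_n\in\mathbb Z_+^d$ count, in each coordinate $i$, the jumps of $\bar X_n^{(i)}$ larger than $\gamma_i$. Set $B_n^\gamma=\bigcup_{l\in J}\{N_n\ge l\}$.
\end{defn}

\begin{thm}\label{thm:main}
Let Assumption~\ref{ass} hold, let $w\in(0,1)$, and let $\gamma\in(0,\infty)^d$ satisfy
\begin{equation}\label{eq:gamma}
2\,\I(l^*)\,\gamma_i<r\min\{\beta_i-1,\,1\},\qquad i=1,\dots,d.
\end{equation}
Then the estimator \eqref{eq:Z} is strongly efficient. More precisely,
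\[
\limsup_{n\to\infty}\frac{\E^{\Q}Z_n^2}{\P(A_n)^2}\le\frac1{(1-w)\,c_\gamma\,C_{l^*}(A^\circ)},
\qquad\text{where } c_\gamma=\prod_{i=1}^d l_i^*!\,\gamma_i^{\beta_il_i^*}.
\]
\end{thm}

The proof, given in Section~\ref{sec:proofs}, uses the decomposition
\[
\bar X_n=H_n+R_n,
\]
where $H_n$ is the step function formed by the jumps counted in $N_n$. Thus $H_n\in\D_{N_n}$ almost surely, and $R_n$ carries the other jumps and the whole drift. We need one lemma for each part.

\begin{lemma}\label{lem:small}
Let $1<p<\min\{\beta_i,2\}$ and $K=\gamma_i^{-p}\int x^p\,\nu_i(dx)$. For all $n\ge1$ and $\varepsilon>0$,
\[
\P\big(\|R_n^{(i)}\|\ge\varepsilon\big)\le 2e^{K}\,n^{-(p-1)\varepsilon/\gamma_i}.
\]
\end{lemma}

\begin{lemma}\label{lem:large}
Under the hypotheses of Theorem~\ref{thm:main},
\[
\liminf_{n\to\infty}\P(A_n\mid N_n=l^*)\ge c_\gamma\,C_{l^*}(A^\circ).
\]
\end{lemma}

\subsection{Extension to random walks}

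Let $S_k=Y_1+\dots+Y_k$ have centered i.i.d.\ increments whose left and right tails are regularly varying with indices $-\beta_-<-1$ and $-\beta_+<-1$. Put $\bar S_n(t)=S_{\lfloor nt\rfloor}/n$ and $A_n=\{\bar S_n\in A\}$ for $A\subseteq\D$. The index $i\in\{-,+\}$ now labels the direction of a jump. Thus $\D_l$ consists of the step functions vanishing at $0$ with $l_-$ downward and $l_+$ upward jumps, and
\[
h_l(u,v)=\sum_{j\le l_+}v_{+,j}\1_{[u_{+,j},1]}-\sum_{j\le l_-}v_{-,j}\1_{[u_{-,j},1]}.
\]
The objects $\I$, $I$, $J$, $\D_{<l^*}$ and $C_l$ are defined as before, and Assumption~\ref{ass} becomes Assumption 3 of \cite{CBRZ}. Let $N_n$ count the $k\le n$ with $Y_k<-n\gamma_-$ and those with $Y_k>n\gamma_+$, and define $B_n^\gamma$ as in Definition~\ref{def:B}.\footnote{Definition 2 of \cite{CBRZ} prints $l_\pm^*$ inside the union over $l\in J$. We read this as the running index $l_\pm$, in line with Definition 1 there.}

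\begin{thm}\label{thm:rw}
The conclusion of Theorem~\ref{thm:main} holds for the random walk whenever Assumption~\ref{ass} holds and $\gamma_-=\gamma_+$ satisfies \eqref{eq:gamma}.
\end{thm}

\section{An application to finite-time ruin probabilities}\label{sec:ruin}

\subsection*{Problem settings}
We take the ruin event of \cite[Section 4]{CBRZ}, here for a compound Poisson process with $d=1$. For $a,b>0$ with $a/b\notin\mathbb Z$, and $c\ge0$, let
\[
A=\Big\{\xi:\ \sup_t[\xi(t)-ct]\ge a,\ \ \sup_t[\xi(t)-\xi(t^-)]\le b\Big\},\qquad l^*=\lceil a/b\rceil .
\]
Both suprema are $J_1$-continuous. Hence the step functions with $l^*$ jumps of size just below $b$, at times near $0$, lie in $A^\circ$, and $C_{l^*}(A^\circ)>0$.

\subsection*{Choice of $\gamma$}
Suppose that $\xi\in A$, $\eta\in\D_{<l^*}$ and $d_{J_1}(\xi,\eta)<\rho$. Then the jumps of $\eta$ are at most $b+2\rho$, so $a\le\sup\xi\le(l^*-1)(b+2\rho)+\rho$. Assumption~\ref{ass} therefore holds with $r=(a-(l^*-1)b)/(2l^*-1)$, and the estimator is strongly efficient whenever
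\[
0<\gamma<\frac{a-(l^*-1)b}{2l^*(2l^*-1)\max\{1,\beta_1-1\}}.
\]
This range is more conservative than the one tailored to this event in \cite{CBRZ}, but it requires no study of $A\setminus B^\gamma$.

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\E^\Q Z_n^2=\E Z_n$. Also $Z_n\le\1_{A_n}\P(B_n^\gamma)/(1-w)$ on $B_n^\gamma$, and $Z_n=\1_{A_n}/w$ off it. Hence
\begin{equation}\label{eq:second}
\frac{\E^{\Q}Z_n^2}{\P(A_n)^2}\le\frac{\P(B_n^\gamma)}{(1-w)\,\P(A_n)}+\frac{\P(A_n\setminus B_n^\gamma)}{w\,\P(A_n)^2}.
\end{equation}

The coordinates of $N_n$ are independent Poisson variables with means $q_i=n\nu_i(n\gamma_i,\infty)=n^{1-\beta_i+o(1)}\to0$. So, with $a_n(l)=\prod_iq_i^{l_i}/l_i!$,
\begin{equation}\label{eq:count}
\P(N_n\ge l)\le a_n(l),\qquad \P(N_n=l)\sim a_n(l)=n^{-\I(l)+o(1)}.
\end{equation}
Since $l^*$ is the only minimizer of $\I$ on the finite set $J$, this and Lemma~\ref{lem:large} give
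\[
\P(B_n^\gamma)\le\sum_{l\in J}a_n(l)\sim a_n(l^*),\qquad
\P(A_n)\ge\big(c_\gamma C_{l^*}(A^\circ)-o(1)\big)\,a_n(l^*).
\]
Thus the first term of \eqref{eq:second} obeys the asserted bound, and $\P(A_n)^2\ge n^{-2\I(l^*)+o(1)}$.

Off $B_n^\gamma$ we have $N_n\in I$, and so $H_n\in\D_{<l^*}$. On $A_n\setminus B_n^\gamma$, therefore,
\[
r\le d_{J_1}(\bar X_n,H_n)\le\|R_n\|.
\]
By \eqref{eq:gamma}, for each $i$ there is a $p$ admissible in Lemma~\ref{lem:small} with $(p-1)r/\gamma_i>2\I(l^*)$. Hence $\P(A_n\setminus B_n^\gamma)=\mathcal O(n^{-\kappa})$ for some $\kappa>2\I(l^*)$, and the second term of \eqref{eq:second} tends to $0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
We drop the index $i$. For all real $\theta$ and $y$,
\begin{equation}\label{eq:ineq}
e^{\theta y\1\{|y|\le1\}}-1-\theta y\le e^{|\theta|}\,|y|^p .
\end{equation}
Indeed, the left side is at most $e^{|\theta|}y^2$ for $|y|\le1$, by the exponential series, and it equals $-\theta y$ for $|y|>1$. Writing $y=x/(n\gamma)$, the compound Poisson formula and \eqref{eq:ineq} give
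\[
\log\E\, e^{\theta R_n(t)/\gamma}=tn\int\big(e^{\theta y\1\{y\le1\}}-1-\theta y\big)\,\nu(dx)\le t\,e^{|\theta|}n^{1-p}K.
\]
For $\theta=\pm(p-1)\log n$ the right side is $tK$. As $R_n$ has stationary independent increments, $M(t)=\exp\{\theta R_n(t)/\gamma-tK\}$ is then a supermartingale. If $\|R_n\|\ge\varepsilon$, then $\sup_{t\le1}M(t)\ge e^{-K}n^{(p-1)\varepsilon/\gamma}$ for one of the two signs. Now apply Result~\ref{res:max}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Write $h=h_{l^*}$. The large and the small jumps form independent Poisson processes. So, given $N_n=l^*$, the path $\bar X_n$ has the law of $h(U,V^n)+R_n$, where $R_n$ keeps its unconditional law, all the variables are independent, the $U_{ij}$ are uniform on $[0,1]$, and
\[
\P(V^n_{ij}>x)=\frac{\nu_i(nx,\infty)}{\nu_i(n\gamma_i,\infty)}\longrightarrow\Big(\frac{x}{\gamma_i}\Big)^{-\beta_i},\qquad x\ge\gamma_i .
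\]
By the quantile coupling we may assume that $V^n_{ij}\to V_{ij}$ almost surely, where the $V_{ij}$ are independent and have these Pareto laws. By Lemma~\ref{lem:small},
\[
\|h(U,V^n)+R_n-h(U,V)\|\le\sum_{i,j}|V^n_{ij}-V_{ij}|+\|R_n\|\longrightarrow0\quad\text{in probability.}
\]
Hence the conditional law of $\bar X_n$ converges weakly to that of $h(U,V)$, and the portmanteau theorem gives $\liminf\P(A_n\mid N_n=l^*)\ge\P(h(U,V)\in A^\circ)$.

By the definition of $C_{l^*}$, the law of $h(U,V)$ is $c_\gamma C_{l^*}$ restricted to the paths whose jumps in each coordinate $i$ all exceed $\gamma_i$. Every path of $A\cap\D_{l^*}$ is of this kind. Indeed, deleting one of its jumps gives a path of $\D_{<l^*}$, so that jump is at least $r$. And if $l_i^*\ge1$, then $\beta_i-1\le\I(l^*)$, so \eqref{eq:gamma} gives $\gamma_i<r$. Therefore $\P(h(U,V)\in A^\circ)=c_\gamma C_{l^*}(A^\circ)$.
\end{proof}

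This completes the proof of the main theorem. We turn to its extension.

\begin{proof}[Proof of Theorem~\ref{thm:rw}]
Write $\gamma$ for the common threshold. Let $H_n$ be formed by the increments with $|Y_k|>n\gamma$, and put $R_n=\bar S_n-H_n$. The proof of Theorem~\ref{thm:main} used the process only through \eqref{eq:count} and the two lemmas, so we check these.

The counts $N_n$ are multinomial with means $q_\pm=n\P(\pm Y_1>n\gamma)\to0$. A union bound over the positions of the large increments gives the inequality in \eqref{eq:count}, and the multinomial formula gives the asymptotics.

For Lemma~\ref{lem:small}, let $1<p<\min\{\beta_-,\beta_+,2\}$ and $K=\gamma^{-p}\E|Y_1|^p$. Since $y=Y_1/(n\gamma)$ is centered, \eqref{eq:ineq} with $\theta=\pm(p-1)\log n$ gives
\[
\E\, e^{\theta y\1\{|y|\le1\}}\le1+K/n\le e^{K/n}.
\]
So $\exp\{\theta R_n(k/n)/\gamma-Kk/n\}$, $0\le k\le n$, is a supermartingale, and the bound on $\|R_n\|$ follows as before.

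For Lemma~\ref{lem:large}, condition on $N_n=l^*$. The other $n-l_-^*-l_+^*$ increments are then i.i.d.\ with the law of $Y_1$ given $|Y_1|\le n\gamma$, and $n\|R_n\|$ is their largest absolute partial sum. Given $N_n=0$ the same holds with $n$ increments. Hence, for $\varepsilon>0$,
\[
\P(\|R_n\|\ge\varepsilon\mid N_n=l^*)\le\P(\|R_n\|\ge\varepsilon\mid N_n=0)\le\frac{\P(\|R_n\|\ge\varepsilon)}{\P(N_n=0)}\longrightarrow0 .
\]
Conditionally, $H_n$ has the law of $h(U^n,V^n)$. Here the times $U^n$ are drawn without replacement from $\{1/n,\dots,1\}$, independently of the sizes $V^n$, and $(U^n,V^n)$ converges weakly to $(U,V)$ as above. The map $h$ is $J_1$-continuous wherever the times are distinct and lie in $(0,1)$, since a piecewise linear time change matches nearby times. So the conditional law of $\bar S_n$ again converges weakly to that of $h(U,V)$. The rest of the proof of Lemma~\ref{lem:large} is unchanged.
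\end{proof}

\begin{rmk}
Under Assumption~\ref{ass}, the large deviations bounds of \cite{RBZ} for these processes come out as a by-product. The proof of Theorem~\ref{thm:main} shows that $\P(A_n)=\P(A_n,\,N_n=l^*)+o(a_n(l^*))$, and regular variation gives $c_\gamma a_n(l^*)\sim\prod_i(n\nu_i(n,\infty))^{l_i^*}$. Using both halves of the portmanteau theorem in Lemma~\ref{lem:large}, we find that every limit point of $\P(A_n)/\prod_i(n\nu_i(n,\infty))^{l_i^*}$ lies between $C_{l^*}(A^\circ)$ and $C_{l^*}(A^-)$.
\end{rmk}

\end{document}
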